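\documentclass[10pt, reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\renewcommand{\S}{\mathbb S}
\newcommand{\M}{\mathcal M}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\ip}[1]{\langle #1\rangle}
\newcommand{\one}{\mathbf 1}
\newcommand{\step}[2]{\smallskip\noindent\textbf{Step #1:} \emph{#2.}}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Optimal stability of critical points of the fractional Sobolev inequality]{Stability of the critical points of the fractional Sobolev inequality with optimal dependence on the dimension and the order}
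\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the size of the best constant $c^1_{CP}$ in the single-bubble stability inequality for critical points of the fractional Sobolev inequality. For all $N\geq1$ and $0<s<N/2$, it is comparable, up to universal factors, to
$$(s/N)^2\min\{1,N-2s\}.$$
The underlying stability estimate holds without a sign assumption at every energy below that of two bubbles. We also show that in dimension one $c^1_{CP}$ is strictly smaller than the local spectral constant, a case left open by De Nitti and K\"onig.
\end{abstract}

\maketitle

\section{Introduction}

Let $N\in\N$, $0<s<N/2$ and $p=\frac{N+2s}{N-2s}$. Denote by $S_{N,s}$ the best constant in the Sobolev inequality $\|u\|_{\dot H^s(\R^N)}^2\ge S_{N,s}\|u\|_{L^{p+1}(\R^N)}^2$, found by Lieb \cite{Lieb}. By \cite{CLO,Li}, the positive solutions in $\dot H^s(\R^N)$ of the Euler--Lagrange equation
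\begin{equation}\label{eq:EL}
(-\Delta)^su=|u|^{p-1}u
\end{equation}
are the Talenti bubbles. They form a manifold $\M$, and each has energy $\|u\|_{\dot H^s}^2=S_{N,s}^{N/2s}$. We ask how well the residual in \eqref{eq:EL} controls the $\dot H^s$-distance to $\M$.

\subsection{Stability estimates for critical points}

For $s=1$, a linear estimate near one bubble is due to Ciraolo, Figalli and Maggi \cite{CFM}. Several bubbles are treated in \cite{FG,DSW}, and for fractional $s$ in \cite{Aryan,CKW}. The study of the best constant was initiated by De Nitti and K\"onig \cite{DNK}, who set
\[
c^1_{CP}(N,s):=\inf\left\{\frac{\|(-\Delta)^su-u^p\|_{\dot H^{-s}}^2}{\dist(u,\M)^2}\ :\ 0\le u\notin\M,\ \ \tfrac12S_{N,s}^{\frac N{2s}}\le\|u\|_{\dot H^s}^2\le\tfrac32S_{N,s}^{\frac N{2s}}\right\}.
\]
They showed that the lower limit of this quotient at $\M$ is $\gamma^2$, where $\gamma=\frac{4s}{N+2s+2}$. They deduced that $0<c^1_{CP}\le\gamma^2$, and proved that the second inequality is strict if $N\ge2$. Chen, Lu and Tang \cite{CLT26} recently removed the sign assumption for all $s$ and proved a dual estimate. In both works the global constant comes from compactness at fixed $(N,s)$, so its dependence on $N$ and $s$ is not controlled.

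More is known for the stability of \emph{minimizers}, that is, for the Bianchi--Egnell inequality \cite{BE,CFW}. Dolbeault, Esteban, Figalli, Frank and Loss \cite{DEFFL} found the optimal order $1/N$ of its constant for $s=1$, and Chen, Lu and Tang \cite{CLTa,CLTb} extended this to other orders. These proofs reach a neighborhood of $\M$ by rearrangements. Rearrangements improve the Sobolev quotient, but they do not preserve smallness of the residual. For critical points one needs instead a Liouville theorem for approximate solutions which is uniform in $N$ and $s$. We prove such a theorem here.

\subsection{Outline of the paper}

Section \ref{sec:main} contains the results. In Section \ref{sec:prelim} we reduce the stability estimate to a local statement and a compactness statement. The first is proved in Section \ref{sec:local}, the second in Sections \ref{sec:compact1} and \ref{sec:compact2}. Section \ref{sec:test} contains the upper bounds.

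\subsection*{Notation}
We write $t^p$ and $t^{1/p}$ for the odd extensions of these powers. Sections \ref{sec:prelim}--\ref{sec:compact2} concern a sequence $(N_j,s_j,u_j)$. We drop the index $j$ and pass freely to subsequences, so that every numerical parameter converges in $[0,\infty]$. The symbol $o(\cdot)$ refers to $j\to\infty$. The constants $c,C$, and those implicit in $\lesssim$, may depend on the sequence but not on $j$.

\section{Main results}\label{sec:main}

Let $\M_0:=\{0\}\cup\M\cup(-\M)$.

\begin{theorem}[Uniform stability below two bubbles]\label{th:stability}
For every $\eta\in(0,1)$ there is $c(\eta)>0$ with the following property. For all $N\in\N$, all $0<s<N/2$ and all $u\in\dot H^s(\R^N)$ with $\|u\|_{\dot H^s}^2\le(2-\eta)S_{N,s}^{N/2s}$,
\begin{equation}\label{eq:stability}
\big\|(-\Delta)^su-|u|^{p-1}u\big\|_{\dot H^{-s}}\ge c(\eta)\,\frac sN\,\min\Big\{\dist(u,\M_0),\ \sqrt{N-2s}\;S_{N,s}^{\frac N{4s}}\Big\}.
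\end{equation}
\end{theorem}

Sums of two weakly interacting bubbles show that $\eta=0$ is not admissible. The dependence on $N$ and $s$ is optimal in the whole range.

\begin{theorem}[Order of the best constant]\label{th:order}
There are universal constants $c,C>0$ such that, for all $N\in\N$ and $0<s<N/2$,
\[
c\,\frac{s^2}{N^2}\min\{1,N-2s\}\le c^1_{CP}(N,s)\le C\,\frac{s^2}{N^2}\min\{1,N-2s\}.
\]
\end{theorem}

Since $\gamma$ is comparable to $s/N$, the global and the local constant have the same order exactly when $N-2s$ stays away from zero. In particular, $c^1_{CP}(N,1)$ is of order $N^{-2}$. As $s\to N/2$, the global constant tends to zero although $\gamma$ does not.

\begin{theorem}[Strict inequality in dimension one]\label{th:one}
For every $s\in(0,1/2)$ we have $c^1_{CP}(1,s)<\gamma^2$.
\end{theorem}

Together with \cite{DNK}, this gives $c^1_{CP}<\gamma^2$ for all $N$ and $s$. The Bianchi--Egnell inequality behaves differently for $N=1$. There the local constant is a lower bound near the optimizers \cite{Koenig}, and it is the global constant for $s$ close to $1/2$ \cite{PWW}.

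\begin{remark}[Effectivity]
The proof uses compactness and known classification theorems for the limit equations. It therefore gives no numerical value for $c(\eta)$, nor the dependence of $c(\eta)$ on $\eta$.
\end{remark}

\begin{remark}[Origin of the tools]
The proof draws on several known ideas. Lemma \ref{lm:poincare} is the nodal domain argument behind the bound on the second Yamabe eigenvalue \cite{AH}. The sign argument in Lemma \ref{lm:sign} is as in \cite{CLT26}, and the truncation in Section \ref{sec:local} is modeled on \cite{DEFFL}. In Section \ref{sec:compact1} we combine the coordinate multipliers of Frank and Lieb \cite{FL} with a random exponential tilt, as in stochastic localization \cite{Eldan}. The heat flow argument there is a nonlocal version of the Bakry--\'Emery method, and Lemma \ref{lm:heat} is the usual derivation of heat kernel bounds from a Sobolev inequality; see \cite{BGL} for both.
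\end{remark}

\section{Reduction to two statements on the sphere}\label{sec:prelim}

We set
\[
\alpha=\tfrac{N-2s}2,\quad n=N-\alpha,\quad q=p+1=\tfrac N\alpha,\quad q'=\tfrac Nn,\quad \kappa=1-\tfrac1p=\tfrac{2s}n,\quad \bar\alpha=\min\{1,\alpha\}.
\]
Then $\frac2{q'}-1=\frac\kappa{q'}=\frac{2s}N$, and $\kappa$, $\gamma$ and $s/N$ are comparable up to universal factors.

Let $\mathrm dx$ be the uniform probability measure on $\S^N$. We write $h_k$ for the component of $h$ in the spherical harmonics of degree $k$, so that $-\Delta h_k=\lambda_kh_k$ with $\lambda_k=k(k+N-1)$. For $0<\beta<N/2$, let $K_\beta$ be the operator with kernel $c_\beta(1-x\cdot y)^{-\beta}$, normalized by $K_\beta1=1$. It multiplies $h_k$ by
\[
b_k(\beta)=\prod_{i=0}^{k-1}\frac{\beta+i}{N-\beta+i}.
\]
The sharp Hardy--Littlewood--Sobolev (HLS) inequality and its dual \cite{Lieb,Beckner} read
\begin{equation}\label{eq:HLS}
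\ip{h,K_\beta h}\le\|h\|_{N/(N-\beta)}^2,\qquad \|v\|_{N/\beta}^2\le\ip{v,K_\beta^{-1}v}.
\end{equation}
We abbreviate $K=K_\alpha$, $b_k=b_k(\alpha)$, $\|h\|_K^2=\ip{h,Kh}$ and $\|v\|_A^2=\ip{v,K^{-1}v}$. Note that $b_1=1/p$ and $b_2=(1-\gamma)/p$.

We apply stereographic projection and divide all norms by $S_{N,s}^{N/4s}$. The $\dot H^s$-norm becomes $\|\cdot\|_A$, the manifold $\M$ becomes the conformal orbit of the constant $1$, and the left side of \eqref{eq:stability} becomes
\[
\delta:=\|\rho\|_A\ge\|\rho\|_q,\qquad\text{where }\rho:=u-K(u^p).
\]
These quantities are conformally invariant. By Hersch's lemma \cite{Hersch}, a conformal map moves the barycenter of any finite non-atomic measure to the origin.

\begin{lemma}[Spectral identities]\label{lm:spectral}
For $k\ge1$ put $D_k=(k+\alpha-1)(k+n)=\lambda_k+n(\alpha-1)$ and $\sigma_k=n(\alpha-1)/D_k$, and put $\sigma_0=1$. Regard $\nabla h$ and $xh$ as $\R^{N+1}$-valued functions. Then
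\begin{gather}
\ip{h,Kh}-\ip{xh,K(xh)}=\kappa\sum_{k\ge0}\sigma_kb_k\|h_k\|_2^2,\label{eq:FL}\\
\ip{\nabla h,K\nabla h}=\sum_{k\ge1}\lambda_k\Big(1+\frac{2sn}{D_k}\Big)b_k\|h_k\|_2^2,\qquad \ip{\nabla h,Kh}=n\ip{xh,Kh}.\label{eq:grad}
\end{gather}
Moreover, $|\ip{xh_k,h_{k+1}}|\le\big(\frac{k+1}{2k+N+1}\big)^{1/2}\|h_k\|_2\|h_{k+1}\|_2$.
\end{lemma}

\begin{proof}
For $k\ge1$ we have the standard decompositions $xh_k=Y^-+Y^+$ and $\nabla h_k=(k+N-1)Y^--kY^+$, where $Y^\pm$ has degree $k\pm1$ and
\[
\|Y^-\|_2^2=\tfrac k{2k+N-1}\|h_k\|_2^2,\qquad\|Y^+\|_2^2=\tfrac{k+N-1}{2k+N-1}\|h_k\|_2^2 .
\]
The last assertion follows at once. The quadratic forms in \eqref{eq:FL} and in the first identity of \eqref{eq:grad} are rotation invariant, hence diagonal in $k$. All three identities now follow by inserting $(k+n)b_{k+1}=(k+\alpha)b_k$.
\end{proof}

For $F\ge0$ we define $\mathrm d\mu_F=F^{q'}\mathrm dx$, $\mathrm d\pi_F=F(x)K(x,y)F(y)\dd x\dd y$ and
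\begin{equation}\label{eq:Q}
Q_F(\varphi):=\int\varphi^2\dd\mu_F-\|\varphi F\|_K^2=\frac12\iint(\varphi(x)-\varphi(y))^2\dd\pi_F+\int\varphi^2F\,(F^{1/p}-KF).
\end{equation}
For vector-valued $\varphi$ we sum over the components.

\begin{lemma}[Poincar\'e inequality]\label{lm:poincare}
If $\mu_F(\S^N)\le2-\eta/2$ and $\varphi_*$ is a $\mu_F$-median of $\varphi$, then
\[
\frac{\eta\kappa}8\int(\varphi-\varphi_*)^2\dd\mu_F\le Q_F(\varphi-\varphi_*).
\]
\end{lemma}

\begin{proof}
The functions $\psi_\pm=(\varphi-\varphi_*)_\pm$ vanish outside sets of measure at most $1-\eta/4$. By HLS and H\"older's inequality, $\|\psi_\pm F\|_K^2\le(1-\eta/4)^{2s/N}\int\psi_\pm^2\dd\mu_F$. The cross term $\ip{\psi_+F,K(\psi_-F)}$ is non-negative.
\end{proof}

Theorem \ref{th:stability} rests on the following two propositions. In both, $N$ and $s$ vary along the sequence.

\begin{proposition}[Local estimate]\label{pr:local}
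If $\dist(u,\M)=o(\sqrt{\bar\alpha})$, then $\delta\gtrsim\kappa\dist(u,\M)$.
\end{proposition}

\begin{proposition}[Uniform compactness]\label{pr:compact}
If $\frac12\le\|u\|_A^2\le2-\eta$ and $\delta=o(\kappa\sqrt{\bar\alpha})$, then $\dist(u,\M\cup-\M)=o(\sqrt{\bar\alpha})$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{th:stability}]
If the theorem fails, there is a sequence with $\|u\|_A^2\le2-\eta$, $d:=\dist(u,\M_0)>0$ and $\delta=o(\kappa\min\{d,\sqrt{\bar\alpha}\})$. Pairing $\rho$ with $K^{-1}u$ gives
\begin{equation}\label{eq:nehari}
\big|\|u\|_A^2-\|u\|_q^q\big|\le\delta\|u\|_A.
\end{equation}
If $\|u\|_A^2\le\frac12$, this yields $\delta\ge\|u\|_A(1-\|u\|_A^{p-1})\gtrsim\kappa d$. Otherwise, Propositions \ref{pr:compact} and \ref{pr:local} yield $\delta\gtrsim\kappa d$. In either case we have a contradiction.
\end{proof}

\begin{lemma}[Sign]\label{lm:sign}
Under the assumptions of Proposition \ref{pr:compact}, and after replacing $u$ by $-u$ if necessary,
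\[
\textstyle 1-o(1)\le\int u_+^q\le2-\eta+o(1),\qquad \int u_-^q\to0,\qquad\|u_-\|_q\lesssim\delta/\kappa .
\]
\end{lemma}

\begin{proof}
Let $m_\pm=\int u_\pm^q$. Test $\rho$ with $\pm u_\pm^p$ and use $\ip{u_+^p,Ku_-^p}\ge0$ and HLS. This gives
\[
m_\pm^{1/q}\big(1-m_\pm^{2s/N}\big)\le\delta=o(\kappa).
\]
So each of $m_\pm$ tends to $0$ or has limit at least $1$. By \eqref{eq:nehari}, exactly one of them tends to $0$.
\end{proof}

\section{Proof of the local estimate}\label{sec:local}

\begin{proof}[Proof of Proposition \ref{pr:local}]
A closest bubble exists \cite{DNK}, and we map it conformally to $1$. Then $u=1+r$, where $r_1=0$ and $\|r\|_A=\dist(u,\M)$. We may assume $\delta\le\|r\|_A$.

\step1{The case $\kappa\to0$} Write $u^p=1+\varphi$, so that $\rho=r-K\varphi$ and $\|\varphi\|_{q'}\to0$. Put $\omega=(1+|\varphi|)^{-\kappa}$ and $X^2=\int\varphi^2\omega=o(1)$. For any $h$, HLS and H\"older's inequality give
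\begin{equation}\label{eq:weighted}
\|h\|_K^2\le\Big(\int_{\{h\ne0\}}(1+|\varphi|)^{q'}\Big)^{\kappa/q'}\int h^2\omega .
\end{equation}
In particular $\|\varphi\|_K\lesssim X$.

Fix a small $\sigma>0$. Let $\varphi^\flat$ be the truncation of $\varphi$ at $\pm\sigma$, and let $\varphi^\sharp=\varphi-\varphi^\flat$. Then $m:=\int_{\{|\varphi|>\sigma\}}(1+|\varphi|)^{q'}\to0$. By the mean value theorem, $\varphi r\ge\varphi^2\omega/p$. We use the bounds $1-\omega\le\kappa\log(1+|\varphi|)$ and $\sigma|\varphi^\sharp|(1+\log(1+|\varphi|))\le\sigma(\varphi^\flat)^2+C_\sigma(\varphi^\sharp)^2\omega$ to obtain
\[
\varphi r\ge\Big(\frac1p-C\sigma\kappa\Big)(\varphi^\flat)^2+2\varphi^\flat\varphi^\sharp+(1-C_\sigma\kappa)(\varphi^\sharp)^2\omega .
\]
Both $\varphi^\flat$ and $\varphi^\sharp$ are non-decreasing functions of $\varphi$, and $K$ is a symmetric Markov operator. Hence $\ip{\varphi^\flat,K\varphi^\sharp}\le\int\varphi^\flat\varphi^\sharp$, and by \eqref{eq:weighted}
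\[
\|\varphi\|_K^2\le b_2\|\varphi^\flat\|_2^2+(1-b_2)\|\varphi^\flat_0+\varphi^\flat_1\|_2^2+2\int\varphi^\flat\varphi^\sharp+m^{\kappa/2}\int(\varphi^\sharp)^2\omega .
\]
Here $\frac1p-b_2\gtrsim\kappa$, $1-b_2\lesssim\kappa$ and $(1-m^{\kappa/2})/\kappa\to\infty$. For $\sigma$ small, subtraction gives
\begin{equation}\label{eq:localcoercive}
\kappa X^2\lesssim|\ip{\varphi,\rho}|+\kappa\|\varphi^\flat_0+\varphi^\flat_1\|_2^2\lesssim X\delta+\kappa\|\varphi^\flat_0+\varphi^\flat_1\|_2^2 .
\end{equation}
Affine functions $Y$ satisfy $\|Y\|_4\lesssim\|Y\|_2$ uniformly in $N$, so H\"older's inequality gives $\|\varphi^\sharp_0+\varphi^\sharp_1\|_2\lesssim m^{1/4}X$. From $r_1=0$ we get $\|\varphi_1\|_2=p\|\rho_1\|_2\lesssim\delta$. Finally, $\rho_0=-\kappa\varphi_0+\int(r-\varphi/p)$ and $|r-\varphi/p|\lesssim\kappa\varphi^2\omega$, so $|\varphi_0|\lesssim\delta/\kappa+X^2$. Now \eqref{eq:localcoercive} gives $X\lesssim\delta/\kappa$, and therefore $\|r\|_A\le\|\varphi\|_K+\delta\lesssim\delta/\kappa$.

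\step2{The case $\kappa\gtrsim1$} Write $u=a(1+v)$ with $a=\int u\to1$. Then $v_0=v_1=0$. Let $R=(1+v)^p-1-pv$. We claim that
\begin{equation}\label{eq:remainder}
\int|R|=o(1),\qquad\int|R|=o(p\|v\|_A),\qquad\int|Rv|=o(\|v\|_A^2).
\end{equation}
If $p$ is bounded, this follows from $|R|\lesssim|v|^{\min\{p,2\}}+|v|^p$ and \eqref{eq:HLS}.

Let $p\to\infty$ and put $d=\|v\|_A/\sqrt{\bar\alpha}=o(1)$. For $\beta\ge\alpha$ and $k\ge2$ we have $b_k(\alpha)/b_k(\beta)\le\frac{\alpha(\alpha+1)}{\beta(\beta+1)}$. So \eqref{eq:HLS} gives $\|v\|_l\le2ld/q$ for all real $l\in[2,q]$. With $M=\lfloor p\rfloor$,
\[
|R|\le p^2v^2(1+|v|)^{p-2}\le\big(1+|v|^{p-M}\big)\sum_{m=0}^{M-2}\frac{p^{m+2}}{m!}|v|^{m+2}.
\]
Integrating term by term, we find $\int|R|\lesssim d^2$ and $\int|Rv|\lesssim d^3/q$. Since $q\bar\alpha\ge1$, this proves \eqref{eq:remainder}.

Now $\int\rho=a-a^p(1+\int R)$. Hence $a^{p-1}\to1$ and $|a-1|\lesssim\delta+o(\|v\|_A)$. Moreover,
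\[
\delta\|v\|_A\ge a\|v\|_A^2-a^p\Big(p\|v\|_2^2+\int Rv\Big)\ge(\gamma-o(1))\|v\|_A^2 .
\]
Thus $\|r\|_A\lesssim|a-1|+\|v\|_A\lesssim\delta$.
\end{proof}

\section{Compactness when \texorpdfstring{$\alpha\to\infty$ or $p$}{alpha is large or p} is bounded}\label{sec:compact1}

In this section we prove Proposition \ref{pr:compact} when $\alpha\to\infty$ or $p$ is bounded. In both cases $\alpha\gtrsim1$, so we assume $\delta=o(\kappa)$ and must show that the distance tends to zero. We use the dual functional
\[
J(f)=\frac1{q'}\int|f|^{q'}-\frac12\|f\|_K^2,\qquad J'(f)=f^{1/p}-Kf .
\]
With $W=\max\{|f|,|h|\}$, Taylor's formula gives
\begin{equation}\label{eq:taylor}
J(h)\ge J(f)+\ip{J'(f),h-f}+\frac1{2p}\int(h-f)^2W^{-\kappa}-\frac12\|h-f\|_K^2 .
\end{equation}

\begin{lemma}[Pointwise pinching]\label{lm:pinch}
There are bounded positive functions $\tilde f$ and numbers $\eps\to0$ such that $\|u^p-\tilde f\|_{q'}\to0$, $\int\tilde f^{q'}=\int u_+^q+o(1)$ and $e^{-\eps\kappa}\tilde f^{1/p}\le K\tilde f\le e^{\eps\kappa}\tilde f^{1/p}$.
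\end{lemma}

\begin{proof}
Let $f=u^p$ and $d(f,h)=\||f|f^{1/p}-|h|h^{1/p}\|_1$. Put $y=(h-f)/W$ and take its norms with respect to $W^{q'}\mathrm dx$. By the HLS, H\"older and Young inequalities,
\[
\|h-f\|_K^2\le\|y\|_{q'}^2\le\|y\|_2^{4/q}\|y\|_1^{4s/N}\le\tfrac1p\|y\|_2^2+3\kappa\|y\|_1^2 .
\]
Since $\|y\|_1\le2d(f,h)$, inequality \eqref{eq:taylor} gives
\[
J(h)\ge J(f)-\delta\|h-f\|_{q'}-6\kappa\, d(f,h)^2 .
\]
Also $J(f)=J(f_+)+J(f_-)+\ip{f_+,Kf_-}\ge J(f_+)$, because $J(f_-)\ge0$ by HLS and Lemma \ref{lm:sign}.

Choose $r\to0$ with $\delta=o(\kappa r^2)$ and $\int u_-^q=o(r)$. On the complete metric space $\{h\ge0:d(h,f_+)\le r\}$ we then have $J\ge J(f_+)-7\kappa r^2$. Ekeland's principle \cite{Ekeland} provides $\tilde f\geq0$ with $d(\tilde f,f_+)\le r/2$ such that $J(h)\ge J(\tilde f)-14\kappa r\,d(h,\tilde f)$ on this space. Comparison with $\tilde f+t\one_{\{\tilde f=0\}}$ for small $t>0$ shows that $\tilde f>0$ almost everywhere. Comparison with $\tilde f(1+t\psi)^{1/q'}$, for bounded $\psi$, gives $|K\tilde f-\tilde f^{1/p}|\le28\kappa r\tilde f^{1/p}$. The convergence in $L^{q'}$ follows from $\|f-\tilde f\|_{q'}^{q'}\le2d(f,\tilde f)$.

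Boundedness follows for each $j$ by the usual regularity lifting. Indeed, $\tilde u=\tilde f^{1/p}$ solves $\tilde u=a\,K(\tilde u^{p-1}\tilde u)$ with $a$ bounded. For large $M$ the map $h\mapsto aK(\tilde u^{p-1}\one_{\{\tilde u>M\}}h)$ is a contraction on $L^q$ and on any given $L^l$ with $q<l<\infty$. So $\tilde u$ lies in all these spaces, and hence in $L^\infty$.
\end{proof}

For the rest of this section we write $f$ for $\tilde f$, and put
\[
u=f^{1/p},\qquad\mu=\mu_f,\qquad\pi=\pi_f,\qquad E=\mu(\S^N),\qquad w_k=b_k\|f_k\|_2^2 .
\]
After a conformal map, $\int x\dd\mu=0$. It suffices to prove $\|f-1\|_K\to0$. We have $1-o(1)\le E\le2-\eta/2$, and the total mass of $\pi$ is $|\pi|=\sum w_k=e^{O(\eps\kappa)}E$. By Lemma \ref{lm:poincare}, \eqref{eq:Q} and the pinching,
\begin{equation}\label{eq:P}
\kappa\inf_{a}\int|\varphi-a|^2\dd\mu\lesssim\iint|\varphi(x)-\varphi(y)|^2\dd\pi .
\end{equation}
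The Markov operator $P\varphi=K(\varphi f)/Kf$ satisfies $P(1/f)=1/Kf$. Therefore
\begin{equation}\label{eq:jensen}
P\big(\psi(1/f)\big)\ge\psi(1/Kf)\qquad\text{for convex }\psi .
\end{equation}

The next lemma relates the size of $\log u$ to the frequencies of $f$. We write $f_{\le L}=\sum_{k\le L}f_k$.

\begin{lemma}[Levels and frequencies]\label{lm:levels}
There is a constant $m_0>0$ such that the following holds for $\ell\ge1$ and $L\in\N$.
\begin{enumerate}
\item[(i)] $|\ip{f\one_{\{u>e^\ell\}},Kf_{\le L}}|\lesssim e^{-\ell/4L}$.
\item[(ii)] If $\mu(u>e^\ell)\le m_0$, then $\int u^{1/2\ell}\dd\mu\lesssim1$.
\item[(iii)] Suppose that $\int u^{1/2\ell}\dd\mu\lesssim1$. Put $\vartheta_k=(1+k/\alpha)^{\kappa\alpha/32\ell}$ and $W=\max\{f,e^{\tau\Delta}f\}$, where $\tau\ge0$. Then, for all $h$,
\begin{equation}\label{eq:H}
\sum_k\vartheta_kb_k\|h_k\|_2^2\le e^{C\kappa}\int h^2W^{-\kappa}.
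\end{equation}
In particular,
\begin{equation}\label{eq:freq}
\sum_k\vartheta_kw_k\lesssim1,\qquad\sum_k\alpha\log(1+k/\alpha)\,w_k\lesssim\ell .
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $h=f\one_{\{u>e^\ell\}}$, $\beta=\alpha(1-\frac1{2L})$ and $r=N/(N-\beta)$. For $k\le L$ we have $b_k(\alpha)\le4b_k(\beta)$. So the left side is at most $2\|h\|_r\|f\|_K$. Finally, $f^r=u^{q-b}$ with $b=q/(2pL+1)\ge1/2L$, and $r\le2$.

(ii) Suppose first that $p$ is bounded. For $0\le a\le1/(p\ell)$, put $y=f^a$, $\varphi=(y-e)_+$ and $X(a)=\int\varphi^{q'}\dd\mu$. Then $\varphi$ vanishes outside $\{u>e^\ell\}$, and \eqref{eq:jensen} gives $P\varphi\ge(e^{-\kappa}y^{1/p}-e)_+$. For $y\ge e$ we have
\[
(y-e)\,(e^{-\kappa}y^{1/p}-e)_+\ge e^{-C\kappa}(y-e)^{q'}-C\kappa .
\]
Indeed, the two sides agree for $\kappa=0$. For bounded $y$ they are Lipschitz in $\kappa$. For large $y$, the logarithm of $(e^{-\kappa}y^{1/p}-e)/(y-e)^{1/p}$ is Lipschitz in $\kappa$, uniformly in $y$. With HLS we obtain, for a constant $C_1$,
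\[
e^{-C_1\kappa}X-C_1\kappa m_0\le\|\varphi f\|_K^2\le X^{1+\kappa/q'} .
\]
If $m_0$ is small, this excludes the value $X=e^{-4C_1}$. Since $X$ is continuous and $X(0)=0$, we get $X(1/(p\ell))\le1$, which implies the claim.

Suppose now that $p\to\infty$, and let $0\le a\le1/2\ell$. The numbers $\beta_\pm=\alpha(1+a)^{\pm1}$ satisfy $b_k(\alpha)^2\le b_k(\beta_+)b_k(\beta_-)$, factor by factor. By \eqref{eq:HLS} and duality, $\|Kf\|_{q(1+a)}\le\|f\|_r$ with $r=N/(N-\beta_+)$. Here
\[
\|f\|_r^r=\int u^b\dd\mu=:X(a),\qquad b=\frac{qa}{p-a}\in[a,2a].
\]
If $X(a)=10$, then $\int u^{qa}\dd\mu\le20^{2q}$. We split the integral defining $X$ at $u=e^\ell$ and at $u^b=20^4$. This gives
\[
X(a)\le2e+20^4m_0+20^{4(1-p+a)+2q}<10
\]
for $m_0\le20^{-4}$ and $p\ge5$, a contradiction. Since $X(0)\le2$, continuity gives $X(1/2\ell)<10$.

(iii) Let $a=1/16\ell$ and $\beta=\alpha(1+\kappa a)$. Then $\beta=N/2-s'$ with $s'=s(1-2a/p)$, and
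\[
\frac{b_k(\beta)}{b_k(\alpha)}\ge\prod_{i<k}\Big(1+\frac{\alpha\kappa a}{\alpha+i}\Big)\ge\vartheta_k .
\]
By HLS and H\"older's inequality, $\ip{h,K_\beta h}\le\|W^\kappa\|_{N/2s'}\int h^2W^{-\kappa}$. Moreover, $\int W^{\kappa N/2s'}\le2\int u^b\dd\mu$ with $b=2aq/(p-2a)\le1/2\ell$. Hence $\|W^\kappa\|_{N/2s'}\le e^{C\kappa}$, which proves \eqref{eq:H}. The choice $h=f$, $\tau=0$ gives $\sum(\vartheta_k-1)w_k\lesssim\kappa$, and \eqref{eq:freq} follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pr:compact} when $\alpha\to\infty$]
\ \par
\step1{Covariance of $\mu$} Let $|e|=1$ and $\lambda>0$. The function $-\partial_e^2e^{-\lambda|\xi|^2}=2\lambda(1-2\lambda(e\cdot\xi)^2)e^{-\lambda|\xi|^2}$ is positive definite on $\R^{N+1}$. Integrating against $\lambda^{\alpha-3}\dd\lambda$ shows that $\frac{|\xi|^{2-2\alpha}}{2(\alpha-1)}-(e\cdot\xi)^2|\xi|^{-2\alpha}$ is a positive definite kernel. With \eqref{eq:FL} we get
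\[
\iint(e\cdot(x-y))^2\dd\pi\le\frac1{\alpha-1}\iint(1-x\cdot y)\dd\pi\lesssim\frac\kappa\alpha .
\]
Since $\mu$ has barycenter zero, \eqref{eq:P} yields
\begin{equation}\label{eq:cov}
\int(e\cdot x)^2\dd\mu\lesssim\frac1\alpha .
\end{equation}

\step2{The frequencies of $f$ are $o(\alpha)$} Let $\xi$ be a centered Gaussian vector in $\R^{N+1}$ with covariance $\nu\,\mathrm{Id}$, where $\nu=\frac12\log\alpha$. Put $f_\xi=fe^{(\xi\cdot x-\nu/2)/q'}$ and $\Xi=E^{-1}\int f_\xi^{q'}$. Then $\mathbb E\,\Xi=1$. By \eqref{eq:cov} and the barycenter condition,
\[
\mathbb E\,\Xi^2=E^{-2}\iint e^{\nu x\cdot y}\dd\mu\dd\mu\le1+C\nu^2e^\nu/\alpha\le2 .
\]
The HLS and H\"older inequalities therefore give
\[
\iint\exp\Big(\frac{\nu(x\cdot y-1/p)}{q'^2}\Big)\dd\pi=\mathbb E\|f_\xi\|_K^2\le E^{2/q'}(\mathbb E\,\Xi^2)^{2s/N}\le e^{C\kappa}|\pi| .
\]
By Jensen's inequality, $\iint(x\cdot y-1/p)\dd\pi\lesssim\kappa/\nu$. By \eqref{eq:FL}, this integral equals $\kappa\sum_{k\ge1}\lambda_kw_k/D_k$. Hence
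\begin{equation}\label{eq:lowfreq}
\sum_{k\ge1}\frac k{k+\alpha}w_k\le\sum_{k\ge1}\frac{\lambda_k}{D_k}w_k\to0 .
\end{equation}

Fix a small $m_1>0$, and let $L\ge1$ be the least integer with $\sum_{k>L}w_k\le m_1$. Then $L=o(\alpha)$. By Lemma \ref{lm:levels}(i),
\[
\mu(u>e^\ell)\lesssim\ip{f\one_{\{u>e^\ell\}},Kf}\lesssim e^{-\ell/4L}+\sqrt{m_1}.
\]
So parts (ii) and (iii) of that lemma apply with $\ell=CL$. In particular, $\sum\min\{k,\alpha\}w_k\lesssim L$.

\step3{The heat flow lowers $J$} Fix a small $t>0$; the constants below do not depend on it. For $0<\tau\le T:=t/(NL)$, put $F=e^{\tau\Delta}f$, $g=\nabla\log F$, $I=\int|g|^2\dd\mu_F$ and
\[
G(\tau)=J(f)-J(F),\qquad V(\tau)=\|f\|_K^2-\|F\|_K^2=\sum_k(1-e^{-2\tau\lambda_k})w_k .
\]
By Step 2, $V\lesssim t+o(1)$. By Jensen's inequality, $\mu_F(\S^N)\le E$ and $KF\le e^{\eps\kappa}F^{1/p}$. So $\mu_F(\S^N)\ge\frac12$, and by \eqref{eq:Q} the form $\widetilde Q(\varphi)=Q_F(\varphi)+2\eps\kappa\int\varphi^2\dd\mu_F$ is non-negative.

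We have $G'=I/p-\sum\lambda_kb_k\|F_k\|_2^2$. By \eqref{eq:grad}, this can be written as
\[
G'=\frac1pQ_F(g)-\kappa\sum_{k\ge1}\lambda_k\frac{\lambda_k-n}{D_k}e^{-2\tau\lambda_k}w_k .
\]
We integrate and use \eqref{eq:lowfreq}. We also record the decay of $\int F^{q'}$:
\begin{equation}\label{eq:dissipation}
G(\tau)\ge\frac1p\int_0^\tau Q_F(g)-o(\kappa),\qquad \frac1p\int_0^\tau I=G(\tau)+\frac{V(\tau)}2=\frac{E-\mu_F(\S^N)}{q'}\le2 .
\end{equation}
Since $Q_F(g)\ge-2\eps\kappa I$, it follows that $G\ge-o(\kappa)$. Consequently
\[
\widetilde Q(1)=Q_f(1)-q'G+\tfrac\kappa2V+o(\kappa)\lesssim\kappa(t+o(1)).
\]

Let $g_*$ be the vector of $\mu_F$-medians of $g$, so that $|g_*|^2\le4I$. By Lemma \ref{lm:poincare},
\[
\tfrac{\eta\kappa}8\int|g-g_*|^2\dd\mu_F\le2\widetilde Q(g)+2|g_*|^2\widetilde Q(1)\le2Q_F(g)+C\kappa(t+o(1))I .
\]
Put $B(\tau)=\ip{xF,KF}$. By \eqref{eq:grad}, $g_*\|F\|_K^2=nB-\ip{(g-g_*)F,KF}$. Hence $I\lesssim\int|g-g_*|^2\dd\mu_F+n^2|B|^2$. For $t$ small we conclude that
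\begin{equation}\label{eq:bochner}
\kappa I\le CQ_F(g)+C\kappa n^2|B|^2 .
\end{equation}

The pinching, the barycenter condition and \eqref{eq:cov} give $|B(0)|^2=o(1/\alpha)$. Furthermore,
\[
B(\tau)=\sum_k(b_k+b_{k+1})e^{-\tau(\lambda_k+\lambda_{k+1})}\ip{xf_k,f_{k+1}} .
\]
By the last assertion of Lemma \ref{lm:spectral} and the Cauchy--Schwarz inequality,
\[
|B(\tau)-B(0)|^2\le4\Big(\sum_k\frac{k+1}{k+\alpha}w_k\Big)V(\tau)\lesssim\frac L\alpha(t+o(1)).
\]
We integrate \eqref{eq:bochner} over $(0,T)$ and use \eqref{eq:dissipation} and $n^2/(p\alpha)=n\le N$. The result is
\begin{equation}\label{eq:gain}
\kappa V(T)\le CG(T)+C\kappa t^2+o(\kappa).
\end{equation}

\step4{The gain is of second order} Since $\|J'(f)\|_q=o(\kappa)$, inequalities \eqref{eq:taylor} and \eqref{eq:H} give
\[
G(T)\le o(\kappa)+\frac12\sum_k\Big(1-\frac{e^{-C\kappa}\vartheta_k}p\Big)(1-e^{-T\lambda_k})^2w_k .
\]
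For $k\le\alpha$ we have $1-e^{-T\lambda_k}\le2tk/L$. If $p$ is bounded, the first bracket is at most $C\kappa$, and it is negative for $k\ge CL$. If $p\to\infty$, then $\vartheta_k\ge e^{ck/L}$ for $k\le\alpha$, and we use \eqref{eq:freq} for $k\le\alpha$ and \eqref{eq:lowfreq} for $k>\alpha$. In both cases $G(T)\le C\kappa t^2+o(\kappa)$.

\step5{Conclusion} Since $\lambda_L\ge NL$, Step 4 and \eqref{eq:gain} give
\[
t\sum_{k\ge L}w_k\lesssim V(T)\lesssim t^2+o(1).
\]
As $t$ is arbitrary, $\sum_{k\ge L}w_k\to0$. By the minimality of $L$, this forces $L=1$. So $\|f-f_0\|_K\to0$, and $f_0^2=E+o(1)\ge1-o(1)$. On the other hand, $f_0\ge(\int u)^p\ge(e^{-\eps\kappa}f_0)^p$, that is, $f_0\le e^\eps$. Hence $\|f-1\|_K\to0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pr:compact} when $\alpha$ and $p$ are bounded]
Now $N=q\alpha$ may be taken constant, and $s\to s_0\in[0,N/2)$.

\step1{Uniform integrability} By \eqref{eq:P} with $\varphi=x$ and by \eqref{eq:FL}, we have $\sum\sigma_kw_k\gtrsim1$. Since $|\sigma_k|\lesssim1/(k+1)$, it follows that $\ip{f,Kf_{\le L}}\gtrsim1$ for some fixed $L$. By Lemma \ref{lm:levels}(i) and HLS, $\mu(u\le C)\gtrsim1$ for some fixed $C$.

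The function $\varphi=\log(1+\log_+f)$ is a convex function of $1/f$. So \eqref{eq:jensen} gives $\varphi-P\varphi\le\log p+\eps\kappa\lesssim\kappa$, and
\[
\frac12\iint(\varphi(x)-\varphi(y))^2\dd\pi=\int\varphi\,(\varphi-P\varphi)fKf\lesssim\kappa\int\varphi\dd\mu .
\]
By \eqref{eq:P}, the variance of $\varphi$ is bounded by a multiple of its mean. As $\varphi$ is bounded on a set of measure $\gtrsim1$, we get $\int\varphi\dd\mu\lesssim1$. By Markov's inequality, Lemma \ref{lm:levels}(ii),(iii) apply with a fixed $\ell$.

\step2{The limit equation} By \eqref{eq:freq}, the sequence $Kf$ is precompact in $L^2$. So $u\to u_\infty$ in $L^2$, and $u$ is bounded in $L^{q+c}$. The limit is non-zero, and its critical density has barycenter zero.

If $s_0>0$, then $u_\infty$ solves $u=K(u^p)$ with the limiting parameters, and it is a bubble by \cite{CLO,Li}. If $s_0=0$, we test the identity $\kappa^{-1}(f-Kf)=\kappa^{-1}(u^p-u)+O(\eps u)$ with spherical harmonics. In the limit,
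\[
\frac N2\sum_{i<k}\frac1{N/2+i}\,(u_\infty)_k=(u_\infty\log u_\infty)_k\qquad\text{for all }k\ge0 .
\]
Since $u_\infty\log u_\infty\in L^2$, the function $u_\infty$ is a non-negative finite-energy solution of the Euler--Lagrange equation of Beckner's logarithmic Sobolev inequality. By \cite[Theorem 1]{FKT}, it equals $(\sqrt{1-|\zeta|^2}/(1-\zeta\cdot x))^{N/2}$ for some $|\zeta|<1$.

In both cases the barycenter condition gives $u_\infty=1$. Hence $\|f-1\|_K\le\|f-1\|_{q'}\to0$.
\end{proof}

\section{Compactness when \texorpdfstring{$\alpha$ is bounded and $p\to\infty$}{alpha is bounded and p is large}}\label{sec:compact2}

It remains to treat the case where $\alpha$ is bounded and $p\to\infty$. We now have $\delta=o(\sqrt\alpha)$, and we need an error $o(\sqrt\alpha)$ in the conclusion. We work with the original function $u$, normalized by Lemma \ref{lm:sign} and by $\int x|u|^q=0$. Two known facts will be used.

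The first is the classification of normal solutions of the Liouville equation. Suppose that $H\in L^1(\R^N)$ is positive and locally bounded, and that
\begin{equation}\label{eq:liouville}
H(X)=C\exp\Big(-\frac{2N}{|\S^N|}\int_{\R^N}\log\frac{|X-Y|}{\sqrt{1+|Y|^2}}\,H(Y)\dd Y\Big).
\end{equation}
Then $H=(2\lambda/(1+\lambda^2|X-X_0|^2))^N$ for some $\lambda>0$ and $X_0\in\R^N$. See \cite{Xu}, and also \cite{DMR} for $N=1$, \cite{ChenLi,Lin,WX} for even $N$, and \cite{Hyder} for odd $N\ge3$. The second fact is the following.

\begin{lemma}[Decay along the heat flow]\label{lm:heat}
Let $N\ge3$ and $\nu=n(N-2)/N$. For bounded $0\le h\not\equiv0$, put $\zeta(\tau)=(\|e^{\tau\Delta}h\|_{q'}/\|h\|_1)^{1/\alpha}\ge1$. Then
\[
1-\zeta(\tau)^{-2}\le e^{-2\nu\tau}\big(1-\zeta(0)^{-2}\big).
\]
\end{lemma}

\begin{proof}
Let $\psi=(e^{\tau\Delta}h)^{q'}/\|e^{\tau\Delta}h\|_{q'}^{q'}$. Then $\alpha(\log\zeta)'=-\frac4{pq'^2}\int|\nabla\sqrt\psi|^2$. By the sharp Sobolev inequality of order one and H\"older's inequality,
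\[
1+\frac4{N(N-2)}\int|\nabla\sqrt\psi|^2\ge\|\psi\|_{N/(N-2)}\ge\Big(\int\psi^{1/q'}\Big)^{-2/\alpha}=\zeta^2 .
\]
So $(\log\zeta)'\le-\nu(\zeta^2-1)$, which integrates to the claim.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pr:compact} when $\alpha$ is bounded and $p\to\infty$]
\ \par
\step1{The scale of $u$} Fix $\sigma>0$ with $\sigma\alpha\le1/100$ along the sequence. Let $\tau_*$ be the largest $\tau\le1/N$ such that
\[
\Theta(\tau):=\sum_k(1-e^{-\tau\lambda_k})\,b_k^{-1}\|u_k\|_2^2\le\sigma\alpha .
\]
Put $Z=(N\tau_*)^{-1/2}\ge1$ and $v=u-e^{\tau_*\Delta}u$. Then $\|v\|_A^2\le\sigma\alpha$. For a constant $C_1\ge1$ we have
\[
|e^{\tau_*\Delta}u|\le(C_1Z)^\alpha .
\]
This follows from Lemma \ref{lm:heat} by duality if $N\ge3$, and from the standard heat kernel bound if $N\le2$.

Let $\Omega=\{0<u\le2(C_1Z)^\alpha\}$ and $f=u^p\one_\Omega$. Outside $\Omega$, either $u\le0$ or $0<u\le2v$. Hence
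\[
\|u^p-f\|_{q'}\le\|u_-\|_q^p+(2\sqrt{\sigma\alpha})^p=o(\sqrt\alpha).
\]
From now on we write $\rho=u-Kf$, which still satisfies $\|\rho\|_A=o(\sqrt\alpha)$. Let $\mu,\pi,E,w_k$ be associated with this $f$ as in Section \ref{sec:compact1}, and let $z=f^{1/n}$. Then $\mathrm d\mu=z^N\mathrm dx$, $1-o(1)\le E\le2-\eta+o(1)$, and $\int x\dd\mu\to0$. We claim that
\begin{equation}\label{eq:scale}
\int z^M\dd\mu\lesssim_MZ^M\quad\text{for every }M>0,\qquad\text{and}\qquad\mu(z\ge cZ)\ge c .
\end{equation}

For $\alpha\le\beta\le\alpha+\frac14$ and $k\ge1$, the product formula gives
\[
\frac{b_k(\alpha)}{b_k(\beta)}\lesssim\frac\alpha\beta\big(k(1+k/N)\big)^{\alpha-\beta}\le\frac\alpha\beta\Big(\frac{\lambda_k}N\Big)^{\alpha-\beta}.
\]
Since $1-e^{-\tau_*\lambda_k}\le(\tau_*\lambda_k)^{\beta-\alpha}$, we get
\begin{equation}\label{eq:ratio}
(1-e^{-\tau_*\lambda_k})\,b_k(\alpha)\lesssim\frac\alpha\beta Z^{2(\alpha-\beta)}\,b_k(\beta).
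\end{equation}
For $4\le\lambda\le1/\alpha$, we use \eqref{eq:ratio} and \eqref{eq:HLS} with $\beta=1/\lambda$. They give $\|v\|_{N\lambda}\lesssim\alpha\sqrt\lambda\,Z^{\alpha-1/\lambda}$, and so
\begin{equation}\label{eq:adams}
|\{|v|>\lambda\alpha Z^\alpha\}|\le Z^{-N}(C/\lambda)^{N\lambda/2}.
\end{equation}
If $z>C_1Ze^\lambda$, then $v>\lambda\alpha Z^\alpha$ and $\lambda<1/\alpha$. Therefore, for all $\lambda\ge4$,
\[
\mu\big(e^\lambda<z/(C_1Z)\le e^{\lambda+1}\big)\le(C_1e^{\lambda+1})^N(C/\lambda)^{N\lambda/2}.
\]
Summing over large integers $\lambda$ proves the first part of \eqref{eq:scale}.

If $Z=1$, the second part follows from $\mu(z<\frac14)\le\frac14$. If $Z>1$, then $\Theta(\tau_*)=\sigma\alpha$. Let $\beta=\alpha+\frac14$ and $r=N/(N-\beta)$. By \eqref{eq:ratio} and HLS,
\[
\alpha\lesssim\sum_k(1-e^{-\tau_*\lambda_k})w_k\lesssim\alpha Z^{-1/2}\|f\|_r^2=\alpha\Big(\int(z/Z)^{r/4}\dd\mu\Big)^{2/r}.
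\]
Together with the moment bounds, this proves \eqref{eq:scale}.

In the next two steps we show that
\begin{equation}\label{eq:goal}
\|f-f_0\|_K^2=o(\alpha).
\end{equation}
This finishes the proof. Indeed, it gives $\|u-f_0\|_A=o(\sqrt\alpha)$. Since $\|u\|_q=1+O(\alpha/N)=1+o(\sqrt\alpha)$, we then have $f_0=1+o(\sqrt\alpha)$.

\step2{The case $N\to\infty$} Write $z'=z(y)$ and $\Lambda(x,y)=(1-x\cdot y)zz'$. Then $\mathrm d\pi=c_\alpha\Lambda^{-\alpha}\dd\mu\dd\mu$. Note that $c_\beta\to1$ as $N\to\infty$, uniformly for bounded $\beta$. Applying HLS with exponent $\alpha+\beta$ to $z^{N-\alpha-\beta}$, we get
\begin{equation}\label{eq:Lambda}
\iint\Lambda^{-\beta}\dd\pi\le4+o(1)\qquad\text{for every fixed }\beta>0 .
\end{equation}
In particular, $(\Lambda^{-1}-1)_+\to0$ in $L^2(\pi)$. Differentiating the kernel of $K$ gives
\begin{equation}\label{eq:lapK}
\sum_k\lambda_kw_k=\alpha(2s-2)\iint\frac{zz'}\Lambda\dd\pi-\alpha(n-1)|\pi| .
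\end{equation}
By \eqref{eq:scale}, \eqref{eq:Lambda} and H\"older's inequality, this is $O(\alpha NZ^2)$. Let $\tau=t\tau_*$ with $t>0$ fixed and small. Then $\|f-e^{\tau\Delta}f\|_K^2\le\tau\sum\lambda_kw_k\lesssim\alpha$, and so
\begin{equation}\label{eq:upper}
E-\ip{e^{\tau\Delta}f,u}=\ip{f-e^{\tau\Delta}f,Kf+\rho}\le\tau\sum_k\lambda_kw_k+o(\alpha).
\end{equation}

For a lower bound, fix $R\in\N$. Split $\Omega$ into the sets $S_i=\{z_i\le z<z_{i+1}\}$, where $z_i=iZ/R$ for $0\le i\le R^2$ and $z_{R^2+1}=\infty$. For $h=f\one_{S_i}\not\equiv0$ we have
\[
\|h\|_{q'}\|u\|_q\le\mu(S_i)+C\alpha/N,\qquad\zeta(0)\ge z_i\,\mu(S_i)^{-1/N}\ge2^{-1/N}z_i .
\]
By H\"older's inequality and Lemma \ref{lm:heat},
\[
\ip{e^{\tau\Delta}h,u}\le\mu(S_i)\Big(1+(1-e^{-2\nu\tau})(4^{-1/N}z_i^2-1)_+\Big)^{-\alpha/2}+o(\alpha).
\]
Summing over $i$ and using $\nu/N\to1$, we find
\[
E-\ip{e^{\tau\Delta}f,u}\ge\frac{\alpha t}{Z^2}\sum_i\mu(S_i)(z_i^2-1)-C_R\,\alpha t^2-o(\alpha).
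\]
We compare this with \eqref{eq:lapK} and \eqref{eq:upper} and divide by $\alpha t$. Then we let $j\to\infty$, $t\to0$ and $R\to\infty$, in this order. Since $|\pi|=E+o(1)$, we obtain
\[
\iint\frac{zz'}\Lambda\dd\pi\ge\int z^2\dd\mu-o(Z^2).
\]
The marginals of $\pi$ are $\mu-f\rho\dd x$, and $\int z^2f|\rho|=o(Z^2)$ by \eqref{eq:scale}. Therefore
\begin{equation}\label{eq:rigid}
Z^{-2}\iint\Big(\tfrac12(z-z')^2+zz'|1-\Lambda^{-1}|\Big)\dd\pi\to0 .
\end{equation}

Lemma \ref{lm:poincare} and \eqref{eq:Q} show that \eqref{eq:P} holds up to an error $o(1)$ for uniformly bounded $\varphi$, including $\varphi=x$. We apply this to truncations of $z/Z$. By \eqref{eq:rigid} and \eqref{eq:scale}, $z/Z$ converges in $\mu$-measure to a positive constant. Hence $\Lambda\to1$ in $\pi$-measure.

If $Z\to\infty$, then $1-x\cdot y\to0$ in $\pi$-measure, which contradicts \eqref{eq:P} for $\varphi=x$. So $Z$ is bounded, and $z$ tends to a constant $z_*>0$ in $\mu$-measure. On $\{z,z'\le2z_*\}$ we have $\pi\gtrsim\mu\otimes\mu$. Thus $1-x\cdot y\to z_*^{-2}$ in $\mu\otimes\mu$-measure, and the barycenter condition gives $z_*=1$. Consequently
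\[
\|f\|_1=\int z^{-\alpha}\dd\mu\ge E-\alpha\int(z-1)\dd\mu=E-o(\alpha),\qquad\|f\|_{q'}=E^{1-\alpha/N}=E+o(\alpha).
\]
By HLS, $\|f-f_0\|_K^2\le\|f\|_{q'}^2-\|f\|_1^2=o(\alpha)$. This is \eqref{eq:goal}.

\step3{The case of constant $N$} Now $\alpha\to0$. By \eqref{eq:scale}, the set $\{z\ge cZ\}$ has Lebesgue measure $\gtrsim Z^{-N}$. By \eqref{eq:adams} with a large fixed $\lambda$, it contains a point $x_*$ at which $e^{\tau_*\Delta}u\ge(1-C\alpha)Z^\alpha$. By Jensen's inequality, $(e^{\tau_*\Delta}|u|^q)(x_*)\gtrsim Z^N$. The Gaussian upper bound for the heat kernel then gives $\mu(B(x_*,R/Z))\gtrsim1$ for some fixed $R$.

If $Z\to\infty$, we apply the conformal dilation of ratio $Z$ centered at $x_*$. If $Z$ is bounded, we do nothing. In either case, after a rotation, \eqref{eq:scale} shows that $f$ is bounded in every $L^M$ locally away from a fixed point $x_\infty$. Moreover,
\[
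f\dd x\rightharpoonup\omega:=h\dd x+b\,\delta_{x_\infty},\qquad h\not\equiv0,\quad b\geq0 .
\]

We have $\|\rho-\rho_0\|_2^2\le b_1\|\rho\|_A^2=o(\alpha^2)$. The kernel $(K(x,y)-1)/\alpha$ converges in $L^1(\mathrm dx)$, uniformly in $y$, to $-\log(1-x\cdot y)$ plus a constant. Hence $u=a+\alpha w$, where $a=\int u\to\omega(\S^N)>0$ and $w$ converges in $L^1$ to
\[
w_\infty(x)=-\int\log(1-x\cdot y)\dd\omega(y)+\text{const}.
\]
Also $f-a^p(1+\alpha w/a)^p\to0$ in $L^1$, and $p\alpha\to N$. Since $f$ is bounded in $L^1$ and $h\not\equiv0$, the numbers $a^p$ have a finite positive limit. Thus $\omega(\S^N)=1$, and $f\to h=Ce^{Nw_\infty}$ in measure. In particular, $h$ is locally bounded away from $x_\infty$.

In stereographic coordinates with $x_\infty$ at infinity, $H=(2/(1+|X|^2))^Nh$ solves \eqref{eq:liouville}; here we use $\int h+b=1$. So $h$ is the Jacobian of a conformal map, and $\int h=1$.

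If $Z\to\infty$, it follows that the weak limit of the original measures $\mu$ has an atom of mass at least $1$. This is impossible for a measure with barycenter zero and mass at most $2-\eta$. So $Z$ is bounded, and the barycenter condition gives $h=1$. Then $f\to1$ in $L^2$, and $\|f-f_0\|_K^2\le b_1\|f-f_0\|_2^2=o(\alpha)$. This is \eqref{eq:goal}.
\end{proof}

\section{Upper bounds for the best constant}\label{sec:test}

In this section all constants are universal.

\begin{proof}[Proof of Theorem \ref{th:order}]
\ \par
\step1{The lower bound} Let $u\ge0$ and $\frac12\le\|u\|_A^2\le\frac32$. Then $\dist(u,\M)\le3$, while the distance of $u$ to $\{0\}\cup(-\M)$ is at least $2^{-1/2}$. So the lower bound follows from Theorem \ref{th:stability} with $\eta=\frac12$.

\step2{Two strongly interacting bubbles} Since $c^1_{CP}\le\gamma^2$ by \cite{DNK}, it remains to prove $c^1_{CP}\lesssim\alpha$ for small $\alpha$. Let
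\[
U=(\cosh d-x_1\sinh d)^{-\alpha}\in\M,\qquad\text{where }(\cosh d)^{-\alpha}=\tfrac12 .
\]
Put $h=(\frac23(1+U))^p\one_{\{U<1\}}$ and $u=a(1+U)$, where $a>0$ is fixed by $\int_{\{U<1\}}u^p=a$.

On $\{x_1\le0\}$ we have $h\le1$. On $\{x_1\ge0,\ U<1\}$, a set of measure at least $\frac14$, we have $\frac12\le U<1$. The function $\log(1+U)$ is convex in $\log U$, and $\log(4/3)/\log2<0.42$. So on this set
\[
1\le h\le(2U)^{0.42p}\le(1-x_1)^{-0.42n}.
\]
Since $1.1\cdot0.42<\frac12$, it follows that $\frac14\le\|h\|_1\le\|h\|_{1.1}\le C^N$.

This has two consequences. First, $a^{1-p}=(3/2)^p\|h\|_1$ gives $a=\frac23+O(\alpha)$. As $\int U\to\frac12$ uniformly in $N$ when $\alpha\to0$, we get
\[
\|u\|_A^2=2a^2\Big(1+\int U\Big)\to\frac43 .
\]
So $u$ is admissible, and $\dist(u,\M)\ge\|u\|_A-1\gtrsim1$. Second, with $\beta=\frac1{12}$, H\"older's inequality gives
\[
\|h\|_{N/(N-\beta)}\le\|h\|_1\big(\|h\|_{1.1}/\|h\|_1\big)^{1/N}\lesssim\|h\|_1 .
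\]

There is a conformal involution which exchanges the bubbles $1$ and $U$, and also the sets $\{U<1\}$ and $\{U>1\}$. Since $K^{-1}u=a(1+U^p)$, we have $\delta\le2\|a-u^p\one_{\{U<1\}}\|_K$. The function $u^p\one_{\{U<1\}}=ah/\|h\|_1$ has mean $a$, and $b_k(\alpha)\le(\alpha/\beta)b_k(\beta)$ for $k\ge1$. By HLS with exponent $\beta$, we conclude that $\delta^2\lesssim\alpha$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:one}]
On $\S^1$ we take $u=1+\eps\cos2\phi+\eps^2(a+b\cos4\phi)$. For small $\eps$, this function is admissible and $\dist(u,\M)=\|u-1\|_A$. Put
\[
\theta=p-1,\qquad k_2=\tfrac{p(p-1)}2,\qquad\gamma_4=1-pb_4>\gamma ,
\]
and note that $\theta>\gamma$. Expanding $u^p$ to third order gives $\delta^2-\gamma^2\|u-1\|_A^2=\eps^4\Phi(a,b)+o(\eps^4)$, where
\[
\Phi=\Big(\theta a+\frac{k_2}2\Big)^2+\frac{b_4}2\Big(\frac{\gamma_4b}{b_4}-\frac{k_2}2\Big)^2-\gamma k_2\Big(2a+b+\frac{p-2}4\Big)-\gamma^2\Big(a^2+\frac{b^2}{2b_4}\Big).
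\]
Minimizing in $a$ and $b$, we find
\[
\frac{4\min\Phi}{\gamma k_2}=k_2\,\frac{4\theta-5\gamma}{\theta^2-\gamma^2}-(p-2)-\frac{k_2b_4}2\,\frac{4\gamma_4+5\gamma}{\gamma_4^2-\gamma^2}.
\]
For $N=1$ we have $p=\frac{1-\alpha}\alpha$, $\gamma=\frac{1-2\alpha}{2-\alpha}$ and $\gamma_4=\frac{(1-2\alpha)(18-\alpha+\alpha^2)}{(2-\alpha)(3-\alpha)(4-\alpha)}$. Hence
\[
\frac{4\alpha\min\Phi}{\gamma k_2}=1-\frac\alpha4+\frac{9\alpha^2}8-\frac{(\alpha+2)(\alpha+3)}{16}\Big(3-\frac{1+\alpha}{15-4\alpha+\alpha^2}\Big).
\]
For $0<\alpha<\frac12$, the first three terms add up to at most $1+\frac5{16}\alpha$. The last bracket exceeds $2.88$, so the subtracted term exceeds $1.08+0.9\alpha$. Thus $\min\Phi<0$.
\end{proof}

\end{document}
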